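\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Time-delayed feedback control of unstable periodic orbits near a Hopf bifurcation of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Pyragas feedback with a constant gain matrix can stabilize periodic orbits born in a Hopf bifurcation of any multiplicity, such as a Hopf bifurcation with symmetry. This extends the result of Brown, Postlethwaite and Silber [{\it Physica D} {\bf 240}, 859 (2011)] for a simple pair of critical eigenvalues. We assume that the critical eigenvalues are semisimple and cross the imaginary axis with nonzero speed, that the other eigenvalues are stable, and that the parameter varies quadratically with amplitude along the branch. For an analytic branch of an analytic system, one gain then stabilizes all sufficiently small orbits on the branch, provided that their Floquet multiplier $1$ is geometrically simple. This proviso is necessary for linear stability. If a continuous symmetry accounts for a higher multiplicity, nearby solutions converge to a symmetric copy of the orbit. The orbit may have any number of unstable multipliers, its frequency need not depend on its amplitude, and its stability need not be decided at cubic order. We show that the feedback multiplies the linearized bifurcation equation by a complex matrix, that some such matrix stabilizes all of its time scales at once, and that this matrix can be produced without creating a delay-induced instability.
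\end{abstract}

\section{Introduction}
An unstable periodic orbit (UPO) of known period $\tau$ remains a solution when the term
\[
K\bigl[x(t-\tau)-x(t)\bigr]
\]
is added to a differential equation for $x(t)\in\R^n$. Pyragas~\cite{Pyragas} proposed using this term, with a constant gain matrix $K$, to stabilize the orbit. The method is easy to implement, but the controlled equation is infinite-dimensional, and it is hard to decide whether a suitable $K$ exists.

Nakajima~\cite{Nakajima} showed that no gain works for a hyperbolic orbit of a periodically forced system with an odd number of real Floquet multipliers greater than one. Fiedler {\it et al.}~\cite{Fiedler} showed that this limitation fails for autonomous systems, by stabilizing the UPO of the subcritical Hopf normal form. Their example was analyzed further in~\cite{Just} and carried over to the Lorenz equations in~\cite{PS}. Brown, Postlethwaite and Silber~\cite{BPS} then treated a generic subcritical Hopf bifurcation of a stable equilibrium in $n$ dimensions. They found that a multiple of a rotation, acting in the center eigenspace, stabilizes the small orbits under two conditions: the critical eigenvalues are simple, and the imaginary part of the cubic normal form coefficient is nonzero.

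Later work has identified further constraints. Hooton and Amann~\cite{HA} found the form that the odd number limitation takes in autonomous systems. De Wolff and Schneider~\cite{dWS} showed that the feedback cannot change the geometric multiplicity of the multiplier $1$, and that large classes of gains commuting with the linearization must fail. On the positive side, Pyragas and Novi\v{c}enko~\cite{PN} gave a design procedure for orbits with an odd number of real unstable multipliers. Sieber~\cite{Sieber} proved generic stabilizability for the extended form of the feedback with a time-periodic gain.

Multiple critical eigenvalues, which are typical in systems with symmetry~\cite{GS,GSS}, were raised as an open direction in~\cite{BPS}. They have mostly been approached by changing the feedback, so that it vanishes only on solutions with a chosen spatio-temporal symmetry; see~\cite{FFHS,Schneider} for coupled oscillators. The closest work to this paper is that of Postlethwaite, Brown and Silber~\cite{PBS}, who used such feedback to stabilize branches given by the equivariant Hopf theorem, under restrictions on the group. Balanov {\it et al.}~\cite{BHKR} treated a network with octahedral symmetry and stabilized all symmetry types but one. De Wolff~\cite{dW} stabilized discrete waves away from bifurcation when the unstable eigenvalues of a twisted monodromy matrix lie in $(-e^2,-1)$.

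In this paper we remove both conditions of~\cite{BPS} while keeping the original feedback, with one delay and a constant gain. The critical eigenvalues may have any multiplicity $m$. There is no restriction on the symmetry group, if there is one, on the symmetry of the orbit, or on the number of its unstable multipliers. The gain does not depend on the distance to the bifurcation point. To our knowledge, no earlier result covers all such branches, with either the standard or the symmetry-adapted feedback.

Near onset the feedback acts through a complex $m\times m$ matrix $E$, whose scalar version already appears in~\cite{BPS,HA}. Two problems then arise. The first is to stabilize a family of real $2m\times 2m$ matrices, whose eigenvalues may vanish at different rates, by one constant \emph{complex} factor. We solve it by exploiting the phase-shift mode of the orbit, together with a separation of scales that goes back to Fisher and Fuller~\cite{FF}. The second is to produce this factor without destabilizing the equilibrium. Here we perturb the gain by a term that is antilinear in the complex amplitudes, and use a factorization theorem of Sourour~\cite{Sourour}.

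The paper has the following plan. Section~2 recalls the mechanism for a simple Hopf bifurcation and sets up the general problem. Section~3 states the main theorem, gives two conditions on the gain, and shows that they can be met. Section~4 proves, by a reduction of the delay differential equation, that these conditions imply stability. Section~5 discusses the result and its limits. Appendix~A works out an example, and Appendix~B proves an algebraic claim used in Section~3.

\section{Problem Formulation}
We first describe the mechanism informally in the planar case. We then list our hypotheses and introduce the matrix that governs the stability of the uncontrolled orbit.

\subsection{Mechanism at a Simple Hopf Bifurcation}
The example of~\cite{Fiedler} is
\begin{equation}\label{eq:planar}
\dot z=(\lambda+i)z+(1+i\gamma)|z|^2z+b\bigl[z(t-\tau)-z(t)\bigr],\qquad \tau=\frac{2\pi}{1-\gamma\lambda},
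\end{equation}
with $b=b_0e^{i\beta}$. The UPO $|z|^2=-\lambda$ has the Floquet exponent $-2\lambda>0$. In a frame rotating with the orbit, the feedback on a slowly varying perturbation is approximately $-2\pi b$ times its derivative. The feedback therefore multiplies that derivative by
\[
E=1+2\pi b,
\]
and the exponent becomes $-2\lambda\re[(1+i\gamma)/E]$ at leading order. This is negative when $1+2\pi b_0(\cos\beta+\gamma\sin\beta)<0$, which gives the threshold found in~\cite{BPS}. In addition, the delay must not have destabilized the equilibrium at $\lambda=0$. It is shown in~\cite{BPS} that both requirements can be met near the threshold if $\gamma\ne0$, and that this mechanism fails if $\gamma=0$.

\subsection{Hopf Bifurcation of Multiplicity $m$}
Consider
\begin{equation}\label{eq:ode}
\dot x=f(x,\lambda),\qquad x\in\R^n,\qquad f(0,\lambda)=0,
\end{equation}
where $f$ is $C^\infty$. Let $A=\partial_xf(0,0)$, and scale time so that the Hopf frequency is $1$.

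\begin{itemize}
\item[(H1)] The eigenvalues $\pm i$ of $A$ are semisimple, with multiplicity $m\geq1$. All other eigenvalues of $A$ have negative real part.
\end{itemize}
We use coordinates $x=(z,x_s)\in\C^m\times\R^{n-2m}$ in which $Ax=(iz,A_sx_s)$. A real-linear map of $\C^m$ can be written uniquely as $z\mapsto Pz+Q\bar z$, and we call $P$ its \emph{complex-linear part}. We identify such maps with real $2m\times2m$ matrices, in the coordinates $(\re z_1,\im z_1,\re z_2,\dots)$.

Let $\Lambda$ be the complex-linear part of the $(z,z)$ block of $\partial_\lambda\partial_xf(0,0)$. Its eigenvalues are the velocities of the critical eigenvalues at $\lambda=0$.
\begin{itemize}
\item[(H2)] The matrix $\Lambda$ has no eigenvalue on the imaginary axis.
\item[(H3)] There are $2\pi$-periodic functions $x_\eps$ and numbers $\lambda_\eps,\omega_\eps$, smooth in $\eps$ near $0$, such that $x_\eps(\omega_\eps t)$ solves~\eqref{eq:ode} at $\lambda=\lambda_\eps$. They satisfy $\omega_0=1$ and
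\[
x_\eps(\theta)=\eps\,(z_0e^{i\theta},0)+O(\eps^2),\qquad \lambda_\eps=\lambda^*\eps^2+O(\eps^3),
\]
with $z_0\neq0$ and $\lambda^*\ne0$.
\end{itemize}
For $m=1$ these are the two usual nondegeneracy conditions for a Hopf bifurcation. In the symmetric case, the equivariant Hopf theorem~\cite{GS} supplies branches of this form whenever the relevant cubic coefficient has nonzero real part. Any other branch satisfying (H3) is allowed as well.

\subsection{Bifurcation Equation and Delay Time}
We recall the Lyapunov--Schmidt reduction for~\eqref{eq:ode}; see~\cite[Chapter XVI]{GSS}. Periodic solutions are zeros of $F(x,\lambda,\omega)=f(x,\lambda)-\omega x'$, which maps $2\pi$-periodic $C^1$ functions of $\theta$ to continuous ones. Put
\[
J\zeta=(\zeta e^{i\theta},0),\qquad \Pi x=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}z(\theta)\,d\theta\in\C^m .
\]
The projection $J\Pi$ commutes with $d/d\theta-A$. By (H1), this operator vanishes on the range of $J$ and is invertible on $\ker\Pi$. Solving $(I-J\Pi)F=0$ for the component of $x$ in $\ker\Pi$ leaves an equation $g(\zeta,\lambda,\omega)=0$ for $\zeta=\Pi x$, where $g=\Pi F$.

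Phase shifts give $g(e^{i\phi}\zeta,\lambda,\omega)=e^{i\phi}g(\zeta,\lambda,\omega)$. In particular $g$ is odd in $\zeta$, and its Taylor expansion is
\begin{equation}\label{eq:g}
g=\bigl(\lambda\Lambda-i(\omega-1)\bigr)\zeta+g_3(\zeta)+O\bigl(\nu^2|\zeta|+\nu|\zeta|^3+|\zeta|^5\bigr),
\end{equation}
where $\nu=|\lambda|+|\omega-1|$ and $g_3$ is a homogeneous cubic. With $\zeta_\eps=\Pi x_\eps$, define the real $2m\times2m$ matrix
\[
L(\eps)=\partial_\zeta g(\zeta_\eps,\lambda_\eps,\omega_\eps).
\]
It is the Schur complement of $\partial_xF$ with respect to the splitting defined by $J\Pi$. Its kernel therefore corresponds to the $2\pi$-periodic solutions of the variational equation.

Substituting the branch into~\eqref{eq:g} gives $\omega_\eps=1+\omega^*\eps^2+O(\eps^3)$ at order $\eps^2$, and $(\lambda^*\Lambda-i\omega^*)z_0+g_3(z_0)=0$ at order $\eps^3$. Hence
\[
L(\eps)=\eps^2L_0+O(\eps^3),\qquad L_0=\lambda^*\Lambda-i\omega^*+\partial_\zeta g_3(z_0).
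\]
Phase invariance and Euler's identity for $g_3$ now give
\begin{equation}\label{eq:phase}
L(\eps)\,(i\zeta_\eps/\eps)=0,\qquad L_0z_0=-2(\lambda^*\Lambda-i\omega^*)z_0\neq0,
\end{equation}
where the last inequality uses (H2) and $\lambda^*\neq0$. Our final hypothesis excludes degeneracy of infinite order.
\begin{itemize}
\item[(H4)] For small $\eps>0$ the matrix $L(\eps)$ has constant rank $\rho$, and some $\rho\times\rho$ minor has a nonzero Taylor series at $\eps=0$.
\end{itemize}
This is automatic if $f$ and the branch are real analytic, because $L$ is then analytic. It also holds if $\ker L_0$ is one-dimensional, which is always so for $m=1$. The number
\[
d=2m-\rho\geq1
\]
is the geometric multiplicity of the Floquet multiplier $1$ of the uncontrolled orbit.

As in~\cite{Fiedler,BPS}, the delay equals the period. The controlled system is
\begin{equation}\label{eq:dde}
\dot x(t)=f(x(t),\lambda_\eps)+K\bigl[x(t-\tau_\eps)-x(t)\bigr],\qquad \tau_\eps=2\pi/\omega_\eps .
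\end{equation}

\section{Gain Matrix for the System with Feedback}
Our main result is the following.

\begin{theorem}
Assume {\rm(H1)--(H4)}. There is a nonempty open set of real $n\times n$ gain matrices, some of which act only in the center eigenspace, with the following property. For each $K$ in the set there is an $\eps_0>0$ such that, for $0<\eps<\eps_0$, the solution $x_\eps(\omega_\eps t)$ of~\eqref{eq:dde} has the Floquet multiplier $1$ with algebraic and geometric multiplicity $d$, and all of its other multipliers lie strictly inside the unit circle. Moreover:
\begin{itemize}
\item[\rm(a)] If $d=1$, the orbit is exponentially orbitally stable, with asymptotic phase.
\item[\rm(b)] Suppose that $f$ is equivariant under a linear action of a compact Lie group, and that the images of $x_\eps$ under the group and under phase shifts form a manifold of dimension $d$. Then the solution is stable, and every solution that starts close enough to it converges exponentially to one of these images.
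\end{itemize}
\end{theorem}

The multiplicity $d$ cannot be reduced. The feedback vanishes on all $\tau_\eps$-periodic functions, so the multiplier $1$ has geometric multiplicity $d$ for every gain~\cite{dWS}. Thus, under (H1)--(H4), Pyragas control can make the small orbits linearly stable, with a simple trivial multiplier, \emph{if and only if} $d=1$.

In this section we define the set of gains and show that it is open and nonempty. The proof is completed in Section~\ref{sec:reduction}.

\subsection{Two Conditions on the Gain}
The first condition concerns the equilibrium at $\eps=0$. Its characteristic matrix is
\[
\Delta(s)=sI-A+\psi(s)K,\qquad \psi(s)=1-e^{-2\pi s}.
\]
Since $\psi(\pm i)=0$, the points $\pm i$ are zeros of $\det\Delta$ of order at least $m$ for every $K$.
\begin{itemize}
\item[(K1)] The only zeros of $\det\Delta$ with $\re s\geq0$ are $\pm i$, and each has order $m$.
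\end{itemize}
Zeros with $\re s\ge0$ satisfy $|s|\le\|A\|+2\|K\|$. By Rouch\'e's theorem, (K1) is therefore an open condition.

The second condition concerns the multipliers near $1$, and involves only the Taylor series of $L$. Over the ring $\R[[\eps]]$ of formal power series, $L$ has a Smith normal form
\begin{equation}\label{eq:smith}
L=U\diag(\eps^{k_1},\dots,\eps^{k_\rho},0,\dots,0)\,V,\qquad k_1\le\dots\le k_\rho,
\end{equation}
with $U(0)$ and $V(0)$ invertible. We call $k_1,\dots,k_\rho$ the \emph{exponents} of $L$. The sum $\kappa_j=k_1+\dots+k_j$ is the least order in $\eps$ of a $j\times j$ minor of $L$, and we set $\kappa_0=0$.

For any $2m\times2m$ matrix $C$, write
\begin{equation}\label{eq:charpoly}
\det\bigl(\sigma I-CL(\eps)\bigr)=\sigma^d\sum_{j=0}^\rho a_j(C,\eps)\,\sigma^{\rho-j}.
\end{equation}
By the Cauchy--Binet formula, $a_j$ is a linear combination of the $j\times j$ minors of $L$, with coefficients that are polynomial in the entries of $C$. Hence
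\begin{equation}\label{eq:alpha}
a_j(C,\eps)=\eps^{\kappa_j}\bigl(\alpha_j(C)+O(\eps)\bigr),
\end{equation}
where $\alpha_j$ is a polynomial. The error is uniform for $C$ in bounded sets of matrices with complex entries.

To each maximal run $k_{a+1}=\dots=k_b$ of equal exponents we attach the \emph{edge polynomial}
\[
\sum_{j=a}^b\alpha_j\,s^{b-j}.
\]
We call $C\in GL_m(\C)$, viewed as a real $2m\times2m$ matrix, \emph{stabilizing} if every $\alpha_j(C)$ is positive and every edge polynomial is Hurwitz, that is, has all its roots in $\re s<0$. The stabilizing matrices form an open set that is invariant under multiplication by positive numbers. When all the exponents equal $2$, the condition says that $CL_0$ has $\rho$ eigenvalues with negative real part.

Let $B$ be the complex-linear part of the $(z,z)$ block of $K$, and put
\[
E(K)=I+2\pi B .
\]
\begin{itemize}
\item[(K2)] The matrix $E(K)$ is invertible, and $E(K)^{-1}$ is stabilizing.
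\end{itemize}
The open set in the Theorem consists of the gains satisfying (K1) and (K2).

\subsection{Condition Associated with the Periodic Orbit}
We show here that stabilizing matrices exist. We begin with a form of the Newton polygon method.

\begin{claim}\label{cl:newton}
Let $k_1\le\dots\le k_\rho$ be real numbers with partial sums $\kappa_j$. Let $\alpha_0,\dots,\alpha_\rho$ be positive, and suppose that all the corresponding edge polynomials are Hurwitz. Then there is a $c>0$ such that
\[
\sum_{j=0}^\rho\tilde\alpha_j\,t^{\kappa_j}\sigma^{\rho-j}\neq0
\]
whenever $\re\sigma\ge0$, $0<t<c$, and the complex numbers $\tilde\alpha_j$ satisfy $|\tilde\alpha_j-\alpha_j|<c$.
\end{claim}

\begin{proof}
Otherwise there is a sequence of roots with $\re\sigma\geq0$, $t\to0$ and $\tilde\alpha_j\to\alpha_j$. These roots are eventually nonzero, since $\alpha_\rho\ne0$. Put $M_j=t^{\kappa_j}\sigma^{\rho-j}$, so that $M_j/M_{j-1}=t^{k_j}/\sigma$.

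Pass to a subsequence on which each $|t^{k_j}/\sigma|$ has a limit in $[0,\infty]$. The limits are nonincreasing in $j$. Say that they are infinite for $j\le a$, finite and positive for $a<j\le b$, and zero for $j>b$.

If $a=b$, dividing the equation by $M_a$ and passing to the limit gives $\alpha_a=0$, which is false. If $a<b$, then $k_{a+1}=\dots=k_b$ is a maximal run. On a further subsequence $\sigma/t^{k_b}\to s$, with $\re s\ge0$. Dividing by $M_b$ shows that $s$ is a root of the edge polynomial of this run, which is again a contradiction.
\end{proof}

Not every real matrix can be stabilized by a complex factor. For instance, if $L$ is antilinear then $CL$ has trace zero for every complex $C$. The phase-shift mode rules out obstructions of this kind. For each exponent $k$ of $L$, define the real subspace
\[
N(k)=\bigl\{y(0):\ y\in\R[[\eps]]^{2m},\ Ly=O(\eps^{k+1})\bigr\}\subset\C^m .
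\]
By~\eqref{eq:smith}, it is the common kernel of those rows of $V(0)$ whose index $a\le\rho$ has $k_a\le k$. We call a $2m\times 2m$ matrix of power series \emph{admissible} if none of its spaces $N(k)$ is a complex subspace.

Our matrix $L$ is admissible. Indeed, by~\eqref{eq:phase} every $N(k)$ contains $iz_0$, but $N(k)\subset N(k_1)=\ker L_0$ does not contain $z_0$.

We apply Gaussian elimination with $2\times2$ blocks. The first \emph{pivot} $\ell_1$ of a matrix is its leading $2\times2$ block, the second pivot $\ell_2$ is the leading block of the Schur complement of $\ell_1$, and so on. For a power series $a$, we write $a\asymp\eps^k$ if $a=\eps^k(c+O(\eps))$ with $c>0$.

\begin{claim}\label{cl:pivot}
If $L$ is admissible, there are $G,H\in GL_m(\C)$ such that the pivots of $GLH$ satisfy
\[
-\tr\ell_j\asymp\eps^{k_{2j-1}}\quad(2j-1\le\rho),\qquad
\det\ell_j\asymp\eps^{k_{2j-1}+k_{2j}}\quad(2j\le\rho).
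\]
\end{claim}

The proof is in Appendix~B.

\begin{claim}\label{cl:stab}
With $G$ and $H$ as in Claim~\ref{cl:pivot}, the matrix
\[
C_\delta=H\diag(1,\delta,\dots,\delta^{m-1})\,G\in GL_m(\C)
\]
is stabilizing for all small $\delta>0$.
\end{claim}

\begin{proof}
The matrix $C_\delta L$ is similar to $GLH$ with its $a$th real row multiplied by $\delta^{n_a}$, where $(n_1,n_2,\dots)=(0,0,1,1,2,2,\dots)$. The coefficient $a_j$ is $(-1)^j$ times the sum of the principal $j\times j$ minors of this matrix. The least power of $\delta$ among these minors is $\nu_j=n_1+\dots+n_j$.

For $j=2r$, this power occurs only for the leading minor, which for $GLH$ equals $\det\ell_1\cdots\det\ell_r$. For $j=2r+1$, it occurs for the two minors that border the leading $2r\times 2r$ block by row and column $2r+1$ or $2r+2$. For $GLH$ their sum is $\det\ell_1\cdots\det\ell_r\,\tr\ell_{r+1}$. Taking the coefficient of $\eps^{\kappa_j}$ and using Claim~\ref{cl:pivot}, we obtain
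\[
\alpha_j(C_\delta)=\delta^{\nu_j}\bigl(c_j+O(\delta)\bigr),\qquad c_j>0,\qquad 0\le j\le\rho .
\]
In particular every $\alpha_j(C_\delta)$ is positive for small $\delta$.

Now take the edge polynomial of a run $k_{a+1}=\dots=k_b$ and divide it by $\delta^{\nu_a}$. It has the form treated in Claim~\ref{cl:newton}, with $t=\delta$, exponents $n_{a+1},\dots,n_b$ and limiting coefficients $c_a,\dots,c_b$. No value occurs more than twice among these exponents. The edge polynomials of this new problem thus have degree one or two and positive coefficients, so they are Hurwitz. Claim~\ref{cl:newton} completes the proof.
\end{proof}

\subsection{Condition Associated with the Equilibrium}
We next realize a stabilizing matrix by a gain satisfying (K1). For $E\in GL_m(\C)$, a complex $m\times m$ matrix $D$ and $\eta\geq0$, consider the gain
\begin{equation}\label{eq:gain}
K(z,x_s)=(Bz+D\bar z,\,0),\qquad B=\frac{\eta E-I}{2\pi}.
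\end{equation}
It acts only in the center eigenspace, and $E(K)=\eta E$ whatever the value of $D$.

\begin{claim}\label{cl:gain}
There is an absolute constant $\mu_0>0$ with the following property. Suppose that the eigenvalues of $D\bar D$ lie in $[0,\mu_0)$, and put
\[
W=I+2\pi i\,D\bar D .
\]
If all eigenvalues of $W^{-1}E$ have positive real part, then the gain~\eqref{eq:gain} satisfies {\rm(K1)} for all small $\eta>0$.
\end{claim}

\begin{proof}
In the coordinates $(z,\bar z,x_s)$ we have $\det\Delta(s)=\det(sI-A_s)\,\chi_\eta(s)$, where
\[
\chi_\eta(s)=\det\begin{pmatrix}(s-i)I+\psi B&\psi D\\ \psi\bar D&(s+i)I+\psi\bar B\end{pmatrix}.
\]
Define
\[
h(s)=s-\frac{\psi(s)}{2\pi}=s\Bigl(1-\int_0^1e^{-2\pi st}\,dt\Bigr)=\pi s^2+O(s^3).
\]
The integral has modulus less than one when $\re s\ge0$ and $s\neq0$. So the double zero at the origin is the only zero of $h$ in the closed right half-plane.

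Since $\psi(s\pm i)=\psi(s)$, the diagonal blocks at $\eta=0$ are $h(s\mp i)I$. If $\mu_1,\dots,\mu_m$ are the eigenvalues of $D\bar D$, then
\[
\chi_0(s)=\prod_{j=1}^m\bigl[h(s-i)h(s+i)-\mu_j\psi(s)^2\bigr].
\]
The quotient $\psi(s)^2/[h(s-i)h(s+i)]$ has removable singularities at $\pm i$. It is continuous in the closed right half-plane and tends to zero there as $|s|\to\infty$. Let $1/\mu_0$ be a bound for its modulus on this half-plane. Then $\chi_0$ has zeros of order $2m$ at $\pm i$, and no others with $\re s\ge0$.

For small $\eta$, it follows that the zeros of $\chi_\eta$ with $\re s\ge0$ lie in two small discs about $\pm i$, and that each disc contains $2m$ zeros. The zeros in the two discs are complex conjugates, so it is enough to locate those near $i$.

Put $s=i+\sigma$. The lower right block is $2iI+O(\sigma)$, and its Schur complement is
\[
h(\sigma)I+\frac{\eta\psi(\sigma)}{2\pi}E-\psi(\sigma)^2D\bigl(2iI+O(\sigma)\bigr)^{-1}\bar D
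=\sigma\Bigl[\eta E+\pi\sigma W+O\bigl(|\sigma|^2+\eta|\sigma|\bigr)\Bigr].
\]
The factor $\sigma$ accounts for $m$ zeros at $s=i$. With $\sigma=\eta\xi$, the bracket equals $\eta[E+\pi\xi W+O(\eta)]$, uniformly for bounded $\xi$. Its determinant therefore has $m$ zeros $\xi$ close to the eigenvalues of $-W^{-1}E/\pi$. These lie in the open left half-plane, and all $2m$ zeros have been found.
\end{proof}

\subsection{Meeting Both Conditions}
It remains to find $E$ and $D$ that satisfy the hypotheses of Claim~\ref{cl:gain}, with $E^{-1}$ stabilizing.

\medskip\noindent{\bf Case $m\ge2$.} We use the following theorem of Sourour~\cite{Sourour}. \emph{Let $E$ be an invertible $m\times m$ matrix over a field, and suppose that $E$ is not a multiple of the identity. If $w_1,\dots,w_m$ and $r_1,\dots,r_m$ are elements of the field with $\prod_j w_jr_j=\det E$, then $E=WR$ for some $W$ with eigenvalues $w_j$ and some $R$ with eigenvalues $r_j$.}

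The stabilizing matrices form an open set, which is nonempty by Claim~\ref{cl:stab}. We may therefore choose a nonscalar $E$ whose inverse is stabilizing. Choose distinct numbers $\mu_j\in(0,\mu_0)$ such that
\[
\det E\Big/\prod_{j=1}^m(1+2\pi i\mu_j)
\]
is not a negative real number, and let $r$ be the principal $m$th root of this quotient. Then $|\arg r|<\pi/m\le\pi/2$, so $\re r>0$.

Sourour's theorem gives $E=WR$, where $W$ has the eigenvalues $1+2\pi i\mu_j$ and every eigenvalue of $R$ equals $r$. Since the $\mu_j$ are distinct, $W=S\diag(1+2\pi i\mu_j)S^{-1}$ for some $S$. Put
\[
D=S\diag(\sqrt{\mu_j})\,\bar S^{-1}.
\]
Then $D\bar D=S\diag(\mu_j)S^{-1}$, so that $W=I+2\pi iD\bar D$ and $W^{-1}E=R$. Claim~\ref{cl:gain} applies.

\medskip\noindent{\bf Case $m=1$.} Here $\rho=1$. Let $p$ be the complex-linear part of $L_0$. It is nonzero because $\ker L_0$ is a real line. A number $C$ is stabilizing when $\alpha_1(C)=-2\re(Cp)>0$.

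Choose $\mu\in(0,\mu_0)$ such that $p/W$ is not a positive real number, where $W=1+2\pi i\mu$. This excludes at most one value of $\mu$. Let $\vartheta\in(0,2\pi)$ be the argument of $p/W$, and put
\[
D=\sqrt\mu,\qquad E=We^{i(\vartheta-\pi)/2}.
\]
Then $\re(E/W)>0$, so Claim~\ref{cl:gain} applies. Also, $p/E$ has argument $(\vartheta+\pi)/2\in(\pi/2,3\pi/2)$, so $1/E$ is stabilizing. For~\eqref{eq:planar}, $p$ is a positive multiple of $1+i\gamma$, and the value $\gamma=0$ is not exceptional.

\medskip
In both cases, the gain~\eqref{eq:gain} satisfies (K1) and (K2) for all small $\eta>0$.

\section{Lyapunov--Schmidt Reduction of the Delay Differential Equation}\label{sec:reduction}
We now fix any gain satisfying (K1) and (K2) and prove the conclusions of the Theorem. In the time $\theta=\omega_\eps t$, the linearization of~\eqref{eq:dde} about the orbit is
\begin{equation}\label{eq:lin}
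\omega_\eps y'(\theta)=\partial_xf(x_\eps(\theta),\lambda_\eps)\,y(\theta)+K\bigl[y(\theta-2\pi)-y(\theta)\bigr].
\end{equation}
Its monodromy operator is compact, so its nonzero spectrum consists of Floquet multipliers of finite multiplicity, which can accumulate only at zero~\cite[Chapter 8]{HVL}. The number $e^{2\pi\sigma}$ is a multiplier exactly when~\eqref{eq:lin} has a solution $e^{\sigma\theta}q(\theta)$ with $q\ne0$ and $2\pi$-periodic. This means that $\cA(\sigma,\eps)q=0$, where
\[
\cA(\sigma,\eps)=\omega_\eps\frac{d}{d\theta}-\partial_xf(x_\eps,\lambda_\eps)+\omega_\eps\sigma I+\psi(\sigma)K
\]
acts on the complexified spaces of Section~2.3. We must find all such $\sigma$ in the half-strip
\[
\Sigma=\{\re\sigma\ge0,\ |\im\sigma|\le1/2\}.
\]

\subsection{Multipliers Away from One}
Suppose that $\cA(\sigma,\eps)q=0$ with $q\ne0$ and $\sigma\in\Sigma$. The real part of the $L^2$ inner product of this equation with $q$ gives
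\[
\omega_\eps\re\sigma\le\max_\theta\|\partial_xf(x_\eps(\theta),\lambda_\eps)\|+2\|K\|.
\]
So $\sigma$ lies in a compact set that does not depend on the small parameter $\eps$.

The operator $\cA(\sigma,0)$ is Fredholm of index zero, and it acts on the Fourier mode $e^{il\theta}$ as the matrix $\Delta(\sigma+il)$. By (K1) it is invertible for $\sigma\in\Sigma\setminus\{0\}$. Invertibility is an open condition. Given any neighborhood of $\sigma=0$, compactness therefore shows that all the exponents in $\Sigma$ lie in that neighborhood once $\eps$ is small enough.

\subsection{Multipliers Near One}
Split $\cA$ into blocks using the projection $J\Pi$, with index $0$ for its range and $1$ for its kernel. At $(\sigma,\eps)=(0,0)$, the block $\cA_{11}$ is invertible and the other three blocks vanish. Near this point, $\cA$ is thus invertible exactly when the $2m\times2m$ matrix
\[
M(\sigma,\eps)=\cA_{00}-\cA_{01}\cA_{11}^{-1}\cA_{10}
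\]
is invertible. This matrix is analytic in $\sigma$ and smooth in $\eps$.

At $\sigma=0$ the feedback term vanishes and $\cA(0,\eps)=-\partial_xF$. Hence $M(0,\eps)=-L(\eps)$ \emph{exactly}, for every gain. We may therefore write
\begin{equation}\label{eq:M}
M(\sigma,\eps)=\sigma\,\cE(\sigma,\eps)-L(\eps),
\end{equation}
with $\cE$ continuous. At $\eps=0$ the blocks $\cA_{01}$ and $\cA_{10}$ are $O(\sigma)$, so
\[
\cE(0,0)=\Pi\,(I+2\pi K)\,J=E(K).
\]
The antilinear part of the gain drops out here, because it maps the Fourier mode $e^{i\theta}$ to $e^{-i\theta}$.

Let $\cC=\cE^{-1}$, which tends to $C=E(K)^{-1}$ as $(\sigma,\eps)\to(0,0)$. By~\eqref{eq:charpoly} and~\eqref{eq:alpha}, for $\eps>0$,
\[
\det(\cC M)=\sigma^d\sum_{j=0}^\rho\tilde\alpha_j\,\eps^{\kappa_j}\sigma^{\rho-j},\qquad
\tilde\alpha_j=\eps^{-\kappa_j}a_j\bigl(\cC(\sigma,\eps),\eps\bigr).
\]
The numbers $\tilde\alpha_j$ tend to $\alpha_j(C)$ as $(\sigma,\eps)\to(0,0)$. By (K2) and Claim~\ref{cl:newton}, the sum does not vanish for small $\eps>0$ and small $\sigma$ with $\re\sigma\ge0$. Together with Section~4.1, this shows that $1$ is the only multiplier on or outside the unit circle. Its geometric multiplicity is $\dim\ker L(\eps)=d$.

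Suppose that the multiplier $1$ is not semisimple. Then~\eqref{eq:lin} has a solution $\theta q_0+q_1$, with $q_0\neq0$ and $q_1$ both $2\pi$-periodic. Equivalently,
\[
\cA(\sigma,\eps)(q_0+\sigma q_1)=O(\sigma^2).
\]
Put $\zeta_j=\Pi q_j$. Eliminating the component in $\ker\Pi$ gives $M(\sigma,\eps)(\zeta_0+\sigma\zeta_1)=O(\sigma^2)$, with $\zeta_0\ne0$. By~\eqref{eq:M},
\[
\cC(0,\eps)L(\eps)\,\zeta_0=0,\qquad \cC(0,\eps)L(\eps)\,\zeta_1=\zeta_0 .
\]
However, $a_\rho(\cC(0,\eps),\eps)\neq0$ for small $\eps>0$. So zero is an eigenvalue of $\cC(0,\eps)L(\eps)$ with algebraic multiplicity $d$, which equals the dimension of the kernel. No such Jordan chain can exist, and the multiplier $1$ has algebraic multiplicity $d$.

\subsection{Nonlinear Stability}
Statements (a) and (b) follow by a standard argument, which we include. Fix $\eps\in(0,\eps_0)$, and let $\cT$ be the time-$\tau_\eps$ map of~\eqref{eq:dde} on $X=C([-\tau_\eps,0],\R^n)$. It is $C^1$ near the initial segment of the orbit.

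The phase shifts of the orbit in case (a), and its images under the group and phase shifts in case (b), are $\tau_\eps$-periodic solutions of~\eqref{eq:ode}. They therefore solve~\eqref{eq:dde}, even though $K$ need not commute with the group. They form a $d$-dimensional manifold of fixed points of $\cT$.

Let $\cT'$ be the derivative of $\cT$ at the orbit. The tangent space to the manifold lies in $X_c=\ker(\cT'-I)$, and equals it because both have dimension $d$. Let $X_s$ be the complementary spectral subspace, and choose an equivalent norm with $\|\cT'|_{X_s}\|<1$.

Parameterize the manifold locally as $\Phi(c)$, where $c\in X_c$ is the component of the displacement from the orbit. Each nearby point can be written uniquely as $\Phi(c)+y$ with $y\in X_s$. Since $\Phi(c)$ is fixed and $\cT$ is $C^1$, the map takes the form
\[
c\mapsto c+o(1)\|y\|,\qquad y\mapsto \cT'y+o(1)\|y\|,
\]
where $o(1)$ tends to zero with $(c,y)$. For initial data in a small enough neighborhood, $y$ decays geometrically, while $c$ stays small and converges geometrically. This completes the proof of the Theorem. \hfill$\square$

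\section{Discussion}
Multiple critical eigenvalues are not an obstacle to Pyragas control near a Hopf bifurcation. Under (H1)--(H4), the only obstacle to linear stability is the geometric multiplicity of the multiplier $1$, which no gain can alter. For $m=1$ and smooth $f$, the Theorem recovers the stabilizability result of~\cite{BPS} without its condition on the imaginary part of the cubic coefficient. For $m\geq2$ it applies to orbits with several unstable multipliers, and to branches that have no symmetry for the feedback to exploit.

Allowing unequal exponents $k_j$ matters in applications. For example, in Hopf bifurcation with dihedral symmetry $\mathbf{D}_N$, $N\ge3$ and $N\ne4$, one multiplier of the standing waves is not determined at cubic order~\cite[Chapter XVIII]{GSS}. Identity~\eqref{eq:M} shows that such higher-order information passes unchanged into the controlled problem. A single gain then handles every order, and no normal form of the delay equation has to be computed.

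The gains that we construct generally break the symmetry of the system, and Appendix~A shows that this can be unavoidable. The approach thus complements the symmetry-adapted feedback of~\cite{PBS,BHKR,dW}. That feedback can single out one spatio-temporal pattern. The standard feedback preserves all symmetric copies of the orbit, and we control only the stability of the chosen copy and, in case (b), of those near it.

The generality has a cost. The gain depends on the leading coefficients of the minors of $L(\eps)$, rather than on the single number $\gamma$ as in~\cite{BPS}. The construction also uses the small parameters $\delta$ and $\eta$, and we give no estimate of $\eps_0$ or of the basin of attraction. We have not treated nonsemisimple critical eigenvalues, resonances between different frequencies, or equilibria with additional unstable directions. It would be interesting to know how far the Theorem extends to those cases.

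\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}

\section{An Example with Square Symmetry}
Consider the $\mathbf{D}_4$-equivariant Hopf normal form
\begin{align*}
\dot z_1&=(\lambda+i)z_1+(|z_1|^2+|z_2|^2)z_1+z_2^2\bar z_1,\\
\dot z_2&=(\lambda+i)z_2+(|z_1|^2+|z_2|^2)z_2+z_1^2\bar z_2 .
\end{align*}
It has the subcritical branch $z=(\eps e^{it},0)$, $\lambda=-\eps^2$, whose period $2\pi$ does not depend on the amplitude. Here $m=2$ and $L(\eps)=\eps^2L_0$, with
\[
L_0(\zeta_1,\zeta_2)=(\zeta_1+\bar\zeta_1,\ \bar\zeta_2).
\]
The Floquet exponents are $0$, $2\eps^2$, $\eps^2$ and $-\eps^2$. So $d=1$, and there are two unstable multipliers.

No gain that commutes with the reflection $z_2\mapsto-z_2$ can stabilize this orbit. For such a gain, the linearized equation for $z_2$ decouples. Without feedback its multipliers are $e^{\pm2\pi\eps^2}$, so exactly one exceeds $1$ and neither equals $1$. By the linear form of the odd number limitation~\cite[Proposition 1]{dWS}, a real multiplier greater than $1$ then persists for every such gain.

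Now take
\[
C=\begin{pmatrix}-1-\frac52i&-4-i\\ 1+i&2\end{pmatrix},\qquad
E=C^{-1}=\begin{pmatrix}2&4+i\\ -1-i&-1-\frac52i\end{pmatrix}.
\]
The matrix $CL_0$ annihilates the $\im\zeta_1$ direction. On the remaining coordinates $(\re\zeta_1,\re\zeta_2,\im\zeta_2)$ it induces
\[
\begin{pmatrix}-2&-4&-1\\ 2&2&0\\ 2&0&-2\end{pmatrix},
\]
whose characteristic polynomial is $s^3+2s^2+6s+4$. This polynomial is Hurwitz, since $2\cdot6>4$. So $C$ is stabilizing.

We have $\det E=1$ and $\tr E=1-\frac52i$. The eigenvalues of $E$ are reciprocal, so their real parts have the same sign, and the trace shows that this sign is positive. Claim~\ref{cl:gain} therefore applies with $D=0$. For each small $\eta>0$, the complex gain
\[
K=\frac{\eta E-I}{2\pi}
\]
stabilizes all sufficiently small orbits on the branch.

\section{Proof of Claim~\ref{cl:pivot}}
We use induction on the rank $\rho\geq1$, for all $m$ and all admissible matrices over $\R[[\eps]]$. Let $v$ be the first row of $G$ and $w$ the first column of $H$. The first pivot is the real-linear map $\ell(\xi)=v\,L(\xi w)$ of $\C$. We shall choose nonzero $v$ and $w$, and complete them to invertible matrices $G$ and $H$.

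\medskip\noindent{\bf The trace.} Let $P$ be the complex-linear part of the coefficient of $\eps^{k_1}$ in $L$. This coefficient has kernel $N(k_1)$, which is not complex. An antilinear map has a complex kernel, so $P\ne0$. We have
\[
\tr\ell=\eps^{k_1}\bigl(2\re(vPw)+O(\eps)\bigr).
\]
If $\rho=1$, we choose $v$ and $w$ with $vPw<0$, and the proof is complete.

\medskip\noindent{\bf The determinant.} Let $\rho\ge2$. Denote the columns of $U(0)$ in~\eqref{eq:smith} by $u_a\in\C^m$, and the rows of $V(0)$ by $\varphi_a$. The $u_a$ are linearly independent over $\R$, and the $\varphi_a$ are independent real-valued, real-linear functionals on $\C^m$. Since $\det\ell=\im\bigl(\overline{\ell(1)}\,\ell(i)\bigr)$, we find
\[
\det\ell=\eps^{k_1+k_2}\bigl(\Theta(v,w)+O(\eps)\bigr),
\]
where
\[
\Theta(v,w)=\sum_{\substack{a<b\le\rho\\ k_a+k_b=k_1+k_2}}
\im\bigl(\overline{vu_a}\;vu_b\bigr)\bigl[\varphi_a(w)\varphi_b(iw)-\varphi_b(w)\varphi_a(iw)\bigr].
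\]
We show that $\Theta$ is positive somewhere.

Only indices in $\mathcal I=\{a\le\rho:k_a\le k_2\}$ occur in the sum, and $N(k_2)$ is the common kernel of the $\varphi_a$ with $a\in\mathcal I$. Since $N(k_2)$ is not complex, there is a vector $y\notin N(k_2)$ with $iy\in N(k_2)$. For another vector $y'$, put
\[
\xi_a=\varphi_a(y),\qquad \xi_a'=\varphi_a(iy'),\qquad a\in\mathcal I .
\]
Then $\xi\neq0$, and $\xi'\in\R^{\mathcal I}$ can be prescribed freely by the choice of $y'$. Because $\varphi_a(iy)=0$ for $a\in\mathcal I$, we have for real $t$
\[
\Theta(v,y+ty')=t\,\im\bigl(\overline{vu}\;vu'\bigr)+O(t^2),
\]
where $u$ and $u'$ are as follows.
\begin{itemize}
\item If $k_1=k_2$, all pairs in $\mathcal I$ contribute. Then $u=\sum_{a\in\mathcal I}\xi_au_a$ and $u'=\sum_{a\in\mathcal I}\xi'_au_a$. We take $\xi'$ linearly independent of $\xi$.
\item If $k_1<k_2$, only the pairs $(1,b)$ contribute. Then $u=u_1$ and $u'=\sum_{b\in\mathcal I,\,b>1}(\xi_1\xi_b'-\xi_b\xi_1')u_b$. We take $\xi'$ to be the second coordinate vector if $\xi_1\ne0$, and the first if $\xi_1=0$.
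\end{itemize}
In both cases $u$ and $u'$ are linearly independent over $\R$. If they are also independent over $\C$, choose $v$ with $vu=1$ and $vu'=i$. Otherwise $u'$ is a nonreal multiple of $u$, and we choose $v$ with $vu=1$. Either way $\im(\overline{vu}\,vu')\ne0$. So $\Theta(v,y+ty')>0$ for small $t$ of the appropriate sign, and $\Theta$ is positive on a nonempty open set of pairs $(v,w)$.

\medskip\noindent{\bf Choice of $v$ and $w$.} For each $k\in\{k_3,\dots,k_\rho\}$, choose $y_k\notin N(k)$ with $iy_k\in N(k)$. If $N(k)+\C w$ is a complex subspace, then it contains $y_k$. In that case $w$ belongs to
\[
Z_k=\bigl\{c\,(y_k-y):\ c\in\C,\ y\in N(k)\bigr\}.
\]
The space $N(k)$ has real codimension at least three. So $Z_k$ is a smooth image of a space of real dimension at most $2m-1$, and has measure zero.

We can thus choose $(v,w)$ with $\Theta(v,w)>0$, with $vPw\neq0$, and with $w$ outside all the sets $Z_k$. Multiplying $v$ by a complex number of modulus one leaves $\Theta$ unchanged, so we may also arrange that $vPw<0$. Then
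\[
-\tr\ell\asymp\eps^{k_1},\qquad \det\ell\asymp\eps^{k_1+k_2}.
\]
If $\rho=2$, the proof is complete.

\medskip\noindent{\bf The inductive step.} Let $\rho\ge3$, and write
\[
GLH=\begin{pmatrix}\ell&L_{12}\\ L_{21}&L_{22}\end{pmatrix}
=\begin{pmatrix}I&0\\ L_{21}\ell^{-1}&I\end{pmatrix}
\begin{pmatrix}\ell&0\\ 0&L'\end{pmatrix}
\begin{pmatrix}I&\ell^{-1}L_{12}\\ 0&I\end{pmatrix},
\]
where $L'=L_{22}-L_{21}\ell^{-1}L_{12}$. By Cramer's rule, each entry of $\ell^{-1}L_{12}$ or $L_{21}\ell^{-1}$ is, up to sign, a $2\times2$ minor of $GLH$ divided by $\det\ell$. Every such minor has order at least $k_1+k_2$, so these entries are power series. The two triangular factors are therefore invertible over $\R[[\eps]]$.

The entries of $\ell$ have order at least $k_1$, its trace has order $k_1$, and its determinant has order $k_1+k_2$. So $\ell$ has exponents $k_1,k_2$. By uniqueness of the Smith form, $L'$ has exponents $k_3,\dots,k_\rho$.

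The factorization also shows that the space $N(k)$ of $L'$ is obtained from that of $L$ by applying $H^{-1}$ and dropping the first complex coordinate. It is thus the image of $N(k)$ in $\C^m/\C w$. This image is not complex, because $w\notin Z_k$. Hence $L'$ is admissible and has rank $\rho-2$.

By induction there are $G',H'\in GL_{m-1}(\C)$ for which the pivots of $G'L'H'$ have the required properties. Replace $G$ by $\diag(1,G')\,G$ and $H$ by $H\diag(1,H')$. This leaves $\ell$ unchanged and turns its Schur complement into $G'L'H'$, which completes the induction. \hfill$\square$

\end{document}
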